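\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{introA}{Theorem~\ref{main}}
\newtheorem*{introB}{Corollary~\ref{descent}}
\newtheorem*{introC}{Theorem~\ref{global}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}

\title{Descent of symmetries along flat maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

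\begin{document}

\begin{abstract}
We ask which symmetries of a space are inherited by its flat images. For
complex singularities, we prove that every action of a connected reductive
group descends, once the smooth factors of the base are removed. The flat
map can moreover be made equivariant without changing its special fibre.
In particular, quasi-homogeneity and toricity descend along all flat local
homomorphisms. For projective manifolds, we show that having an open orbit
does not descend. In every dimension at least three, there is a rational
manifold with only two independent vector fields which is a finite flat
image of an almost homogeneous manifold.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f\colon Y\to X$ be a surjective map, and suppose that a connected
group acts on $Y$. If $f$ is proper and $f_*\cO_Y=\cO_X$, the action
descends by Blanchard's lemma~\cite{Bla56}. For other maps, the group need
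not permute the fibres. Several theorems show that $X$ nevertheless
inherits symmetries from $Y$:
\begin{enumerate}
\item smooth projective images of rational homogeneous spaces are rational
homogeneous~\cite{Laz84,HM99,Lau09};
\item smooth finite images of abelian varieties are homogeneous up to an
\'etale cover~\cite{DHP08};
\item smooth projective images of Picard number one of complete toric
varieties are projective spaces~\cite{OW02};
\item a space dominated by a formal one, in the sense of rational homotopy
theory, is formal~\cite{MSZ23}.
\end{enumerate}
The last statement belongs to this list because formality amounts to a
grading of the minimal model, that is, to a $\mathbb G_m$-action. Its
analogue for singularities is the question whether quasi-homogeneity
descends. The first three statements raise the question whether almost
homogeneity descends. In this article, we answer both questions for flat
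maps: the first positively and the second negatively.

\medskip
\paragraph{\bf Hypotheses}
A \emph{singularity} is a complete Noetherian local $\C$-algebra $(R,\m)$
with residue field $\C$. It need not be reduced or isolated. Morphisms are
local $\C$-algebra homomorphisms. An action of an algebraic group on $R$ is
required to be algebraic on every $R/\m^k$. We say that $R$ has \emph{no
smooth factor} if it is not of the form $R'[[t]]$.

\medskip
Our approach is to transport derivations, as in the theory of
quasi-homogeneous singularities of Saito~\cite{Sai71} and
Scheja--Wiebe~\cite{SW81}. Along a flat morphism, each vector field on the
source is a combination of vector fields on the base, with coefficients in
the ring of the source. Evaluating the coefficients at the origin produces
symmetries of the base.

\begin{introA}[Equivariance of flat morphisms]
Let $\iota\colon(R,\m)\to(S,\n)$ be a flat morphism of singularities, where
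$R$ has no smooth factor. Let a connected reductive group $G$ act on $S$.
Then the ideal $\fa=\iota(\m)S$ is $G$-stable. Moreover, there exist an
action of $G$ on $R$ and a $G$-equivariant flat morphism
$\iota'\colon R\to S$ such that $\iota'(\m)S=\fa$ and
\[
\iota'(x)\equiv\iota(x)\pmod{\n\fa}\qquad\text{for all }x\in\m .
\]
\end{introA}

No compatibility between $\iota$ and the action is assumed. The closest
earlier results are the study of reductive automorphism groups of
singularities by M\"uller~\cite{Mul86} and the work of Hauser and M\"uller
on direct products~\cite{HM90}, which concerns the case of a projection.
Homogeneity of the ideal $\fa$ appears as a hypothesis in Meng's work on
Lech's inequality~\cite{Men}. The theorem shows that, over $\C$, it is
automatic when $R$ has no smooth factor.

\medskip
\paragraph{\bf Quasi-homogeneous and toric singularities}
A singularity is \emph{quasi-homogeneous} if it carries a
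$\mathbb G_m$-action with positive weights on $\m/\m^2$. Equivalently, it
is the completion of a positively graded algebra. It is \emph{toric} if it
is the completion of $\C[M]$, for a finitely generated submonoid $M$ of a
lattice with no nonzero invertible element. The following corollary needs
no assumption on smooth factors or on the fibre.

\begin{introB}[Flat descent]
Let $R\to S$ be a flat morphism of singularities. If $S$ is
quasi-homogeneous, so is $R$. If $S$ is toric, so is $R$.
\end{introB}

\paragraph{\bf Images of almost homogeneous manifolds}
A projective manifold is \emph{almost homogeneous} if its automorphism
group has an open orbit. In (1)--(3) above, the source is almost
homogeneous, and so is an \'etale cover of the image. This common feature
does not hold in general.

\begin{introC}[Failure of descent for open orbits]
For every $n\geqslant3$, there is a finite flat morphism $Y\to X$ of degree
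four between smooth projective rational $n$-folds such that $Y$ is almost
homogeneous and $\dim\Aut(X)=2$.
\end{introC}

Since $X$ is simply connected, no \'etale cover of $X$ is almost
homogeneous.

\medskip
\paragraph{\bf What is not proved}
As far as we know, neither question has been stated as a named conjecture,
and we have not found either answered in the literature. We do not settle
whether a normal singularity is quasi-homogeneous whenever it is the image
of a quasi-homogeneous one under a finite map that is \emph{not} flat.
Proposition~\ref{finite} gives only a sufficient condition.

\medskip
\paragraph{\bf Outline of the paper}
\begin{itemize}
\item Section~\ref{s1} collects the facts that we need on derivations,
automorphisms and flatness.
\item Section~\ref{s2} constructs the action on the base, and then corrects
the morphism order by order.
\item Section~\ref{s3} derives the descent criteria and gives the
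projective counterexample.
\end{itemize}

\section{Derivations and automorphisms of singularities}\label{s1}

This section contains three preliminary lemmas, of which the first two are
standard. We write $\Der(R)$ for the $\C$-linear derivations of $R$, and we
set $V=\m/\m^2$.

\subsection{Smooth factors}

\begin{lemma}[Zariski]\label{zariski}
Every singularity is of the form $R_0[[t_1,\dots,t_s]]$, where $R_0$ has no
smooth factor. If $(R,\m)$ has no smooth factor, then
$\theta(R)\subset\m$ for every $\theta\in\Der(R)$.
\end{lemma}

\begin{proof}
The first assertion follows by induction on the dimension. If $\theta(t)$
is a unit for some $t\in\m$, then $R=R'[[t]]$ for a singularity $R'$, see
\cite[Lemma~4]{Zar65} or \cite[Theorem~30.1]{Mat86}. This proves the second
assertion, since $\theta(\C)=0$.
\end{proof}

\subsection{Lifting linear symmetries}

\begin{lemma}[cf.~\cite{Mul86}]\label{lift}
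The image $L$ of $\Aut(R)$ in $\GL(V)$ is a closed subgroup.
\begin{enumerate}
\item If $\theta\in\Der(R)$ preserves $\m$, its action on $V$ belongs to
$\Lie(L)$.
\item Every algebraic homomorphism $G\to L$ from a reductive group lifts to
an action of $G$ on $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_k=\Aut(R/\m^{k+1})$. The images of the groups $A_l$ in $A_k$, for
$l\geqslant k$, form a decreasing sequence of closed subgroups. It
therefore stabilizes at a closed subgroup $B_k$. The maps
$B_{k+1}\to B_k$ are surjective and $\Aut(R)=\varprojlim B_k$. Hence
$L=B_1$ is closed.

For (1), the exponentials $\exp(t\theta)$ are compatible automorphisms of
the finite-dimensional algebras $R/\m^{k+1}$, for every $t\in\C$. They
define automorphisms of $R$.

For (2), the kernel of $B_{k+1}\to B_k$ is unipotent, because it acts
trivially on $V$. An extension of a reductive group by a unipotent group
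splits in characteristic zero~\cite{Mos56}. Thus every homomorphism
$G\to B_k$ lifts to $B_{k+1}$, and we pass to the limit.
\end{proof}

\subsection{Flat morphisms}

A \emph{derivation along} a morphism $\alpha\colon R\to S$ is a $\C$-linear
map $D\colon R\to S$ such that $D(xy)=\alpha(x)D(y)+\alpha(y)D(x)$. For
$s\in S$, we write $s(0)\in\C$ for its residue.

\begin{lemma}\label{flat}
Let $\alpha\colon(R,\m)\to(S,\n)$ be flat, and set $\fa=\alpha(\m)S$.
\begin{enumerate}
\item Every derivation along $\alpha$ is a finite sum
$\sum_i s_i\,\alpha\circ\theta_i$, with $s_i\in S$ and
$\theta_i\in\Der(R)$.
\item The map $V\to\fa/\n\fa$ induced by $\alpha$ is bijective.
\item Every morphism $\beta\colon R\to S$ such that $\beta(\m)S=\fa$ is
flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R=\C[[x_1,\dots,x_e]]/(f_1,\dots,f_c)$, and let
$J\colon R^e\to R^c$ be the Jacobian matrix. A derivation along $\alpha$
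sends $\m^{k+1}$ into $\n^k$, so it is continuous. Evaluation on the $x_j$
therefore identifies these derivations with $\ker(J\otimes_RS)$. In the
same way, $\Der(R)=\ker J$. Flatness gives
$\ker(J\otimes_RS)=(\ker J)\otimes_RS$, which is (1).

Flatness also gives $\m\otimes_RS\cong\fa$. Tensoring with $S/\n$
proves~(2).

For (3), we use the local criterion \cite[Theorem~22.3]{Mat86}. A morphism
$\beta$ with $\beta(\m)S=\fa$ is flat if and only if the surjections
\[
(\m^j/\m^{j+1})\otimes_\C S/\fa\longrightarrow\fa^j/\fa^{j+1}
\]
that it induces are all bijective. Applied to $\alpha$, this shows that the
source and the target are free $S/\fa$-modules of the same finite rank. Any
surjection between them is then bijective.
\end{proof}

\section{Equivariance of flat morphisms}\label{s2}

In this section, we fix a flat morphism $\iota\colon(R,\m)\to(S,\n)$, where
$R$ has no smooth factor, and an action of a connected reductive group $G$
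on $S$. We set $\fa=\iota(\m)S$. For $\xi\in\Lie(G)$, we write $\xi_S$ for
the corresponding derivation of $S$.

All ideals of $S$ are closed. By the Artin--Rees lemma, the
finite-dimensional space $\n^k\fa/\n^{k+1}\fa$ injects into
$S/(\n^{k+1}\fa+\n^N)$ for $N$ large. Statements of algebraicity, and
differentiation along $G$, can therefore be checked modulo $\n^N$.

\subsection{The action on the base}

\begin{proposition}\label{action}
The ideal $\fa$ is $G$-stable. There is an action of $G$ on $R$ for which
the isomorphism $V\to\fa/\n\fa$ induced by $\iota$ is equivariant.
\end{proposition}

\begin{proof}
Let $\xi\in\Lie(G)$. By Lemma~\ref{flat}\,(1), we can write
\[
\xi_S\circ\iota=\sum_i s_i\,\iota\circ\theta_i .
\]
Each $\theta_i$ takes its values in $\m$, by Lemma~\ref{zariski}. Hence
$\xi_S(\fa)\subset\fa$. Since $G$ is connected, it preserves $\fa$.

By Lemma~\ref{flat}\,(2), the action of $G$ on $\fa/\n\fa$ defines a
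representation $\rho\colon G\to\GL(V)$. Set
$\theta=\sum_i s_i(0)\theta_i\in\Der(R)$. For $x\in\m$, we have
\[
\xi_S(\iota(x))\equiv\iota(\theta(x))\pmod{\n\fa}.
\]
Thus $d\rho(\xi)$ is the action of $\theta$ on $V$, and it belongs to
$\Lie(L)$ by Lemma~\ref{lift}\,(1). As $G$ is connected, we obtain
$\rho(G)\subset L$. Lemma~\ref{lift}\,(2) lifts $\rho$ to an action on $R$.
\end{proof}

We fix such an action, and we write $\xi_R$ for the derivation of $R$
associated with $\xi$.

\subsection{Admissible morphisms}

For maps $\alpha,\beta\colon R\to S$, we write $\alpha\equiv_k\beta$ if
$(\beta-\alpha)(\m)\subset\n^k\fa$.

\begin{definition}
A morphism $\alpha\colon R\to S$ is \emph{admissible} if
$\alpha\equiv_1\iota$.
\end{definition}

An admissible morphism satisfies $\alpha(\m)S=\fa$ by Nakayama's lemma. It
is therefore flat, by Lemma~\ref{flat}\,(3). By Proposition~\ref{action},
the group $G$ acts on admissible morphisms through
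$g\cdot\alpha=g\circ\alpha\circ g^{-1}$. We are looking for a fixed point.

For $k\geqslant1$, consider the finite-dimensional $G$-module
\[
M_k=\Hom_\C\bigl(V,\ \n^k\fa/\n^{k+1}\fa\bigr).
\]
Let $\alpha\equiv_k\beta$ be admissible. The identity
\[
(\beta-\alpha)(xy)=\beta(x)\,(\beta-\alpha)(y)+\alpha(y)\,(\beta-\alpha)(x)
\]
shows that $(\beta-\alpha)(\m^2)\subset\n^{k+1}\fa$. We thus obtain a class
$[\beta-\alpha]\in M_k$. Similarly, a derivation $D$ along $\alpha$ with
$D(\m)\subset\n^k\fa$ has a class $[D]\in M_k$. The classes of these
derivations form a linear subspace
\[
W_k(\alpha)\subset M_k .
\]

Given such a derivation, write $D=\sum_i s_i\,\alpha\circ\theta_i$ and set
$\theta=\sum_i s_i(0)\theta_i$. For $x\in\m$, we have
$\alpha(\theta(x))\equiv D(x)\equiv0$ modulo $\n\fa$.
Lemma~\ref{flat}\,(2) then gives
\begin{equation}\label{small}
\theta(\m)\subset\m^2 .
\end{equation}

\begin{lemma}\label{indep}
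If $\alpha\equiv_k\beta$ are admissible, then $W_k(\alpha)=W_k(\beta)$.
\end{lemma}

\begin{proof}
Let $D$ be as above. Then $D'=\sum_i s_i\,\beta\circ\theta_i$ is a
derivation along $\beta$. For $x\in\m$, each $\theta_i(x)$ lies in $\m$, so
that
\[
D'(x)-D(x)=\sum_i s_i\,(\beta-\alpha)(\theta_i(x))
\equiv(\beta-\alpha)(\theta(x))\pmod{\n^{k+1}\fa}.
\]
The right-hand side lies in $\n^{k+1}\fa$ by \eqref{small}. Hence
$D'(\m)\subset\n^k\fa$ and $[D']=[D]$. This proves one inclusion, and the
other follows by symmetry.
\end{proof}

\begin{lemma}\label{integrate}
Let $\alpha$ be admissible and let $w\in W_k(\alpha)$. There is an
admissible morphism $\beta\equiv_k\alpha$ such that $[\beta-\alpha]=w$.
\end{lemma}

\begin{proof}
Write $w=[D]$, with $D$ as above. Let $P=R\,\widehat\otimes_\C\,S$, with
maximal ideal $\mathfrak M$. Consider the continuous $S$-linear derivation
\[
\widetilde D=\sum_i\theta_i\otimes s_i
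\]
of $P$. It kills $\n$, and it maps $\m$ into $\mathfrak M^2$ by
\eqref{small}. It follows that
$\widetilde D(\mathfrak M^j)\subset\mathfrak M^{j+1}$ for every
$j\geqslant1$. Hence $\exp(\widetilde D)$ converges to an automorphism of
$P$.

Let $\mu\colon P\to S$ be the morphism $r\otimes s\mapsto\alpha(r)s$, and
set
\[
\beta=\mu\circ\exp(\widetilde D)\big|_R .
\]
The map $\mu\circ\widetilde D$ is the continuous $S$-linear derivation
along $\mu$ which extends $D$. It therefore sends $P$ into $\n^k\fa$. By
the Leibniz rule, it sends $\mathfrak M^2$ into $\n^{k+1}\fa$. For
$x\in\m$ and $j\geqslant2$, we have
$\widetilde D^{\,j-1}(x)\in\mathfrak M^2$, and so
$\mu(\widetilde D^{\,j}(x))\in\n^{k+1}\fa$. We conclude that
\[
\beta(x)\equiv\alpha(x)+D(x)\pmod{\n^{k+1}\fa}. \qedhere
\]
\end{proof}

\subsection{The equivariance theorem}

\begin{theorem}[Equivariance of flat morphisms]\label{main}
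The ideal $\fa$ is $G$-stable. There exist an action of $G$ on $R$ and a
$G$-equivariant flat morphism $\iota'\colon R\to S$ such that
$\iota'(\m)S=\fa$ and $\iota'\equiv_1\iota$.
\end{theorem}

\begin{proof}
By Proposition~\ref{action}, it remains to find an admissible morphism
fixed by $G$. We construct admissible morphisms $\alpha_k$ such that
\[
g\cdot\alpha_k\equiv_k\alpha_k\quad\text{for all }g\in G,
\qquad\text{and}\qquad
\alpha_{k+1}\equiv_k\alpha_k .
\]
We start with $\alpha_1=\iota$. Suppose that $\alpha=\alpha_k$ has been
constructed, and set $W=W_k(\alpha)$. By Lemma~\ref{indep}, we have
$gW=W_k(g\cdot\alpha)=W$. Thus $W$ is a submodule of $M_k$.

The map
\[
c\colon G\longrightarrow M_k,\qquad c(g)=[g\cdot\alpha-\alpha],
\]
is an algebraic cocycle: it satisfies $c(gh)=c(g)+g\,c(h)$. Its
differential at the identity is
\[
dc(\xi)=[\xi_S\circ\alpha-\alpha\circ\xi_R].
\]
The map in brackets is a derivation along $\alpha$. It sends $\m$ into
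$\n^k\fa$, since $g\cdot\alpha\equiv_k\alpha$ for all $g$. Hence $dc$ takes
its values in $W$. It follows that the two homomorphisms
\[
g\longmapsto(c(g)\bmod W,\ g)
\qquad\text{and}\qquad
g\longmapsto(0,g)
\]
from $G$ to $(M_k/W)\rtimes G$ have the same differential. They coincide
because $G$ is connected. So $c$ takes its values in $W$.

Since $G$ is reductive, $H^1(G,W)=0$. There is thus an element $w\in W$
such that $c(g)=w-gw$ for all $g$. By Lemma~\ref{integrate}, we can choose
an admissible morphism $\alpha_{k+1}\equiv_k\alpha$ with
$[\alpha_{k+1}-\alpha]=w$. Then
\[
[g\cdot\alpha_{k+1}-\alpha_{k+1}]=gw+c(g)-w=0,
\]
which completes the induction.

The sequence $(\alpha_k)$ converges to a morphism $\iota'$. This morphism
is admissible and fixed by $G$. In particular, it is flat and satisfies
$\iota'(\m)S=\fa$.
\end{proof}

\begin{remark}
The hypotheses cannot be dropped.
\begin{enumerate}
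\item \emph{Smooth factors.} Any nonzero $f\in(x,y)$ defines a flat
morphism $\C[[t]]\to\C[[x,y]]$, and the ideal $(f)$ need not be
homogeneous.
\item \emph{Flatness.} For $R=\C[[x^3,xy,y^3]]\subset\C[[x,y]]$, the ideal
$\fa$ is not stable under $\mathrm{SL}_2$.
\item \emph{Connectedness.} For $R\neq\C$, exchanging the factors of
$R\,\widehat\otimes\,R$ does not preserve the ideal of the first factor.
\end{enumerate}
It is also necessary to modify $\iota$. Grade $\C[[x,y]]/(x^2)$ by total
degree. The flat morphism from $\C[z]/(z^2)$ given by $z\mapsto x+xy$ is
not equivariant for any action on its source.
\end{remark}

\section{Descent criteria}\label{s3}

We first apply Theorem~\ref{main} to torus actions. We then turn to two
situations that it does not cover: finite morphisms which are not flat, and
projective manifolds.

\subsection{Quasi-homogeneous and toric singularities}

\begin{corollary}[Flat descent]\label{descent}
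Let $R\to S$ be a flat morphism of singularities. If $S$ is
quasi-homogeneous, so is $R$. If $S$ is toric, so is $R$.
\end{corollary}

\begin{proof}
Write $R=R_0[[t_1,\dots,t_s]]$ as in Lemma~\ref{zariski}. The composite
$R_0\to S$ is flat, and both properties pass from $R_0$ to $R$. We may
therefore assume that $R$ has no smooth factor.

Suppose that $S$ is quasi-homogeneous, and apply Theorem~\ref{main} with
$G=\mathbb G_m$. All weights on $\n$ are positive. So are the weights on
its subquotient $\fa/\n\fa\cong\m/\m^2$, and $R$ is quasi-homogeneous.

Suppose that $S=\prod_{u\in M}\C\chi^u$ is toric, and let $G$ be the torus
with character group $\mathbb ZM$. The equivariant morphism $\iota'$ is
faithfully flat, hence injective. Choose generators $x_1,\dots,x_e$ of
$\m$ which are eigenvectors of $G$. Each $\iota'(x_j)$ is a nonzero
eigenvector, so it is a multiple of a monomial $\chi^{u_j}$ with
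$u_j\neq0$. Let $M'$ be the monoid generated by the $u_j$. Then
\[
R\cong\iota'(R)=\prod_{u\in M'}\C\chi^u,
\]
which is the completion of $\C[M']$.
\end{proof}

\subsection{Finite morphisms}

For a finite extension of normal domains, the trace can replace flatness,
provided that one suitable ideal is known to be homogeneous.

\begin{proposition}\label{finite}
Let $(R,\m)\subset(S,\n)$ be a finite extension of normal singularities,
with $S$ quasi-homogeneous. Suppose that $IS$ is homogeneous for some
$\m$-primary ideal $I\subset R$. Then $R$ is quasi-homogeneous.
\end{proposition}

\begin{proof}
Let $\tau\colon S\to R$ be the trace divided by the degree. It is an
$R$-linear retraction and $\tau(\n)\subset\m$. Hence $\tau(IS)=I$ and
$\tau(\n IS)\subset\m I$. It follows that the natural surjection
$I/\m I\to IS/\n IS$ is bijective, with inverse induced by $\tau$.

Let $E$ be the Euler derivation of $S$, and set $\theta=\tau\circ E|_R$.
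This derivation preserves $I$. It also preserves $\m$. Indeed, if $x\in\m$
and $\theta(x)$ were a unit, then $\theta^N(x^N)$ would be a unit lying in
$I$ for $N$ large. The action of $\theta$ on $I/\m I$ is conjugate to that
of $E$ on $IS/\n IS$, so its eigenvalues are positive integers.

We replace $\theta$ by its semisimple part, which is again a
derivation~\cite{SW81}. We can then choose generators $y_1,\dots,y_r$ of
$I$ which are eigenvectors with positive integer eigenvalues. Let
$x\in\m$ be a nonzero eigenvector, with eigenvalue $\lambda$. The ring $R$
is finite over $\C[[y_1,\dots,y_r]]$, and a power of $x$ lies in $I$. The
determinant trick therefore gives a relation
\[
x^N+a_1x^{N-1}+\dots+a_N=0,
\]
where the $a_i$ are power series in the $y_j$ without constant term. Take
its component of eigenvalue $N\lambda$. Since $x^N\neq0$, some $a_i$ has a
nonzero component of eigenvalue $i\lambda$. Thus $\lambda$ is a positive
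rational number. A positive multiple of $\theta$ then integrates to a
$\mathbb G_m$-action with positive weights.
\end{proof}

\subsection{Images of almost homogeneous manifolds}

The counterexample rests on a line bundle which has no section, but whose
square has one. Let $T=\mathbb G_m^2$, and let $B$ be the blow-up of
$\mathbb P^1\times\mathbb P^1$ at its four $T$-fixed points. This is a
smooth projective toric surface. Its vector fields are those of
$\mathbb P^1\times\mathbb P^1$ which vanish at the four points, so that
$h^0(T_B)=2$.

\begin{lemma}\label{bundle}
There is a line bundle $\mathcal L$ on $B$ such that
\[
H^0(\mathcal L)=H^0(\mathcal L^{-1})=0,\qquad
H^0(\mathcal L^2)\neq0,\qquad H^1(\mathcal L)\neq0 .
\]
\end{lemma}

\begin{proof}
Let $H_1,H_2$ be the classes of the two rulings, and let $C_1,\dots,C_4$ be
the exceptional curves. The strict transforms $E_1,\dots,E_4$ of the four
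invariant lines are disjoint $(-2)$-curves, and
\[
E_1+E_2+E_3+E_4\sim2\,(H_1+H_2-C_1-C_2-C_3-C_4).
\]
Set $\mathcal L=\cO_B(H_1+H_2-\sum_jC_j+E_1)$. Then
$\mathcal L^2=\cO_B(N)$, where $N=3E_1+E_2+E_3+E_4$. In particular,
$\mathcal L^2$ has a nonzero section and $\mathcal L^{-1}$ has none.

An effective divisor linearly equivalent to $\sum a_iE_i$ contains $E_i$
whenever $a_i>0$, because its intersection number with $E_i$ is $-2a_i$. By
induction, $N$ is the only member of $|N|$. Its coefficients are odd, so it
is not twice an effective divisor. Hence $H^0(\mathcal L)=0$.

Finally, $c_1(\mathcal L)^2=N^2/4=-6$ and $c_1(\mathcal L)\cdot K_B=0$. The
Riemann--Roch formula gives $\chi(\mathcal L)=-2$, and so
$H^1(\mathcal L)\neq0$.
\end{proof}

\begin{theorem}[Failure of descent for open orbits]\label{global}
For every $n\geqslant3$, there is a finite flat morphism $Y\to X$ of degree
four between smooth projective rational $n$-folds such that $Y$ is almost
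homogeneous and $\dim\Aut(X)=2$.
\end{theorem}

\begin{proof}
Choose a $T$-linearization of $\mathcal L$ and a nonzero eigenvector
$e\in H^1(\mathcal L)$. After twisting the linearization by a character, we
may assume that $e$ is invariant. It defines a non-split $T$-equivariant
extension
\[
0\longrightarrow\mathcal L\longrightarrow\cE\longrightarrow\cO_B
\longrightarrow0 .
\]
Let $p\colon X\to B$ be the fibre product of $n-2$ copies of
$\mathbb P(\cE)$ over $B$. Let $F\colon B\to B$ be the toric morphism
extending $t\mapsto t^2$. It is finite and flat of degree four, and
$F^*\mathcal L\cong\mathcal L^2$. We set $Y=X\times_{B,F}B$, which is the
fibre product of $n-2$ copies of $\mathbb P(F^*\cE)$. Both $X$ and $Y$ are
smooth, projective and rational, and $Y\to X$ is finite and flat of degree
four.

\smallskip
\emph{The manifold $Y$ is almost homogeneous.} The bundle $F^*\cE$ is
$T$-equivariant, so $T$ acts on $Y$ and has an open orbit on the base. A
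nonzero section $s$ of $\mathcal L^2$ defines an endomorphism of square
zero
\[
\nu\colon F^*\cE\longrightarrow\cO_B\xrightarrow{\ s\ }F^*\mathcal L
\longrightarrow F^*\cE .
\]
The automorphisms $1+t\nu$ define a $\mathbb G_a$-action on
$\mathbb P(F^*\cE)$ over $B$. It has an open orbit in every fibre over
which $s$ does not vanish. Using one copy of this action on each factor, we
obtain an action of $\mathbb G_a^{n-2}$ with an open orbit in the general
fibre of $Y\to B$. Global vector fields therefore span the tangent space of
$Y$ at a general point.

\smallskip
\emph{The group $\Aut(X)$ has dimension two.} Let $\varphi$ be an
endomorphism of $\cE$. Since $H^0(\mathcal L^{-1})=0$, it preserves
$\mathcal L$. It acts on $\mathcal L$ and on $\cO_B$ by scalars $a$ and
$b$. These satisfy $ae=be$, so $a=b$. Then $\varphi-a$ comes from an
element of $\Hom(\cO_B,\mathcal L)=0$. Thus $\cE$ has no nonzero traceless
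endomorphism.

The sheaf $p_*T_{X/B}$ is the sum of $n-2$ copies of the sheaf of traceless
endomorphisms of $\cE$. Hence $H^0(T_{X/B})=0$. The exact sequence
\[
0\longrightarrow T_{X/B}\longrightarrow T_X\longrightarrow p^*T_B
\longrightarrow0
\]
gives $h^0(T_X)\leqslant h^0(T_B)=2$. Equality holds because $T$ acts
faithfully on $X$.
\end{proof}

\end{document}
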